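\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=25mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\de}{\partial}

\title{Closed conformal Killing--Yano $2$-forms with isotropic eigenvalues and the uniqueness problem for the Kerr--NUT--(A)dS metrics in Lorentzian and arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kerr--NUT--(A)dS metrics, which describe rotating black holes in any dimension, carry a closed conformal Killing--Yano $2$-form. The known theorems characterizing them by this property assume positive definite signature. In Lorentzian signature the eigenvalues of the form can have isotropic gradient, further metrics appear, and the classification has been an open problem in dimension greater than four. We solve this problem. We obtain a single local normal form, valid in every dimension and signature as soon as the $2$-form has rank at least four or the metric is Einstein. We deduce the complete list of Lorentzian metrics with such a form in dimension at least four, with no assumption on its algebraic type. Finally, we determine the Einstein metrics. In particular, an Einstein metric with an isotropic eigenvalue is Ricci-flat.
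\end{abstract}

\section{Introduction}

A \emph{hidden symmetry} of a spacetime is a symmetry of its geodesic flow that is not induced by isometries. The basic example is Carter's integral for the Kerr metric. For this metric and its higher-dimensional relatives, both the isometries and the hidden symmetries that make the flow integrable come from one $2$-form. This paper determines the metrics carrying such a form.

\subsection{Basic definitions}

Let $(M,g)$ be a smooth pseudo-Riemannian manifold of dimension $n$, with Levi-Civita connection $\nabla$. We identify bivectors with skew-adjoint endomorphisms by
$(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y$.
A $2$-form $h=g(A\cdot,\cdot)$ is a \emph{closed conformal Killing--Yano form}, briefly a \emph{CCKY form}, if there is a vector field $\xi$ such that
\begin{equation}\label{eq:cky}
\nabla_XA=X\wedge\xi\qquad\text{for all }X.
\end{equation}
This equation implies $dh=0$ and, if $n\geq2$, it determines $\xi$.

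The non-zero eigenvalues of $A$ come in pairs $\pm x$, possibly complex. A point is \emph{regular} if, on some neighborhood, the number of distinct eigenvalues is constant and each eigenvalue either is constant or has nowhere vanishing differential. Regular points form an open dense set. A non-constant eigenvalue $x$ is \emph{isotropic} if $g(\grad x,\grad x)\equiv0$. The form $h$ is \emph{principal} if it has $\lfloor n/2\rfloor$ functionally independent eigenvalues.

\subsection{Motivations}

The Kerr--NUT--(A)dS metrics were found by Chen, L\"u and Pope \cite{clp}, and their principal CCKY form by Kubiz\v{n}\'ak and Frolov \cite{kf}. This form generates the Killing vector fields and Killing tensors behind the integrability of the geodesic flow \cite{kkpf}. The survey \cite{fkk1} describes its many applications.

Conversely, Houri, Oota and Yasui \cite{hoy1} and Krtou\v{s}, Frolov and Kubiz\v{n}\'ak \cite{kfk} proved that a principal CCKY form forces the metric to be of Kerr--NUT--(A)dS type. Non-principal forms were classified in \cite{hoy2}. These \emph{uniqueness theorems} are proved for positive definite metrics, and Lorentzian examples are then produced by Wick rotation.

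This procedure does not produce all of them. Frolov, Krtou\v{s} and Kubiz\v{n}\'ak \cite{fkk2} constructed metrics of Lorentzian and other signatures whose principal form has isotropic eigenvalues, and left open the following problem (see also \cite{fkk1}):
\begin{center}
\emph{find all metrics of Lorentzian, or of arbitrary, signature that admit a principal CCKY form.}
\end{center}
Four-dimensional spacetimes were treated in \cite{dr,tax}. In higher dimension, the integrability of the null eigendistributions of $A$ was studied in \cite{mt} but, to our knowledge, no classification was available. We solve the problem in every signature. In Lorentzian signature we also remove the assumption that the form is principal.

\subsection*{Notation and conventions}

All statements are local, and tensors are extended $\mathbb{C}$-linearly when needed. Lorentzian signature is $(-,+,\dots,+)$. Moreover:
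\begin{itemize}
\item[-] for $1$-forms, $\alpha\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$ and $\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$;
\item[-] $X^\flat=g(X,\cdot)$, and $C^*$ is the adjoint of an endomorphism $C$;
\item[-] $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $\Ric(Y,Z)=\tr(X\mapsto R(X,Y)Z)$; the Ricci endomorphism is also denoted by $\Ric$.
\end{itemize}

\subsection{Description of the main results}

\subsubsection{Preliminary constructions: seeds and the model}\label{sec:model}

A \emph{seed} is a pseudo-Riemannian manifold $(N,g_N)$, possibly a point, with a solution $(A_N,\zeta)$ of \eqref{eq:cky} such that $\zeta$ is Killing and $A_N\zeta=0$. For instance, a parallel $2$-form gives a seed with $\zeta=0$. We put
$$
\eta=g_N(\zeta,\cdot),\qquad c=g_N(\zeta,\zeta),\qquad \chi(x)=\det(x-A_N).
$$
By Lemma \ref{lem:seed} below, $c$ and $\chi$ are constant on $N$, and the $2$-forms $g_N(A_N^m\cdot,\cdot)$ with $m$ odd are closed.

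Fix a seed and $\ell\geq0$. Take variables $x_1,\dots,x_\ell$, each of which is real, purely imaginary, or a member of a complex-conjugate pair. We require the squares $z_i=x_i^2$ to be non-zero, pairwise distinct and different from the eigenvalues of $A_N^2$. Take functions $F_i(x_i)$ that are smooth and real-valued when $z_i$ is real, and holomorphic and conjugate to each other for a conjugate pair. We require $F_i\neq0$ only when $x_i$ is purely imaginary. Put
$$
p(s)=\prod_{j}(s-z_j)=\sum_{a=0}^{\ell}\sigma_as^{\ell-a},\qquad
p_i(s)=\frac{p(s)}{s-z_i}=\sum_{a=0}^{\ell-1}\sigma^i_as^{\ell-1-a},\qquad
U_i=p_i(z_i),\qquad Q_i=\frac{F_i}{U_i}.
$$
With further real variables $t_0,\dots,t_{\ell-1}$ and $1$-forms $\alpha_a$ on $N$, let
\begin{equation}\label{eq:theta}
\theta_a=dt_a+\alpha_a,\qquad d\alpha_a=-2\,g_N\big(A_N^{2(\ell-a)-1}\cdot,\cdot\big),\qquad
\vartheta_i=\sum_{a<\ell}\sigma^i_a\theta_a,\qquad \Theta=\sum_{a<\ell}\sigma_a\theta_a .
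\end{equation}
The \emph{model}, of dimension $2\ell+\dim N$, is
\begin{equation}\label{eq:model}
\begin{aligned}
g&=\sum_i g_i+g_N\big(p(A_N^2)\cdot,\cdot\big)+2\,\Theta\,\eta+\frac{c}{p(0)}\,\Theta^2,\\
h&=\sum_i x_i\,dx_i\wedge\vartheta_i+g_N\big(p(A_N^2)A_N\cdot,\cdot\big),
\end{aligned}
\qquad
g_i=\begin{cases}
Q_i\vartheta_i^2-Q_i^{-1}dx_i^2 & \text{if $x_i$ is purely imaginary},\\
Q_i\vartheta_i^2+2\,dx_i\,\vartheta_i & \text{otherwise}.
\end{cases}
\end{equation}
One has $g(\grad x_i,\grad x_i)=-Q_i$, so $x_i$ is isotropic exactly when $F_i\equiv0$.

\subsubsection{Main theorems}

The first theorem holds in any signature.

\begin{thm}\label{thm:main}
Let $h$ be a CCKY form on $(M,g)$, $n\geq3$. If $h$ has rank at least $4$, or if $g$ is Einstein, then $\xi$ is Killing. If $\xi$ is Killing, then $(g,h)$ has the form \eqref{eq:model} near every regular point. Conversely, every model \eqref{eq:model} solves \eqref{eq:cky} with $\xi$ Killing.
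\end{thm}

In Section \ref{sec:seeds} we show that all seeds are obtained from parallel $2$-forms. The main tool is the \emph{twisted product} of a seed $(N_0,g_0,A_0,\zeta)$, with $A_0$ nilpotent, and a manifold $(B,g_B)$ carrying an invertible parallel skew-adjoint endomorphism $A_B$. To define it, choose a $1$-form $\alpha$ on $B$ with $d\alpha=-2g_B(A_B^{-1}\cdot,\cdot)$. On $N_0\times B$, put $(g_0,A_0)$ on $TN_0$, put $(g_B,A_B)$ on the lifts $X-\alpha(X)\zeta$ of the vectors $X\in TB$, and declare the two distributions orthogonal.

In Lorentzian signature everything becomes explicit.

\begin{thm}\label{thm:lor}
Let $h$ be a CCKY form on a Lorentzian manifold of dimension $n\geq4$. Near every point of an open dense set, $(g,h)$ has one of the following forms.
\begin{itemize}
\item[(a)] $g=g_\Sigma+f^2g'$ and $h=f\,\mathrm{vol}_\Sigma$, where $(\Sigma,g_\Sigma)$ is a surface, $f>0$ is a function on $\Sigma$, and $g'$ is a metric in $n-2$ further variables.
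\item[(b)] In coordinates $(\rho,y,v,q^1,q^2,\dots)$,
\begin{equation}\label{eq:wave}
g=d\rho^2+e^{2\varphi(y,\rho)}\big(2\,dy\,dv+\gamma_{jk}(y,q)\,dq^jdq^k+H(y,\rho,q)\,dy^2\big),\qquad h=e^{2\varphi}\,d\rho\wedge dy,
\end{equation}
where $\varphi$ and $H$ are arbitrary and $\gamma$ is positive definite.
\item[(c)] The model \eqref{eq:model}, where at most one $x_i$ is real, the others are purely imaginary, and the seed is a twisted product. Here $B$ is a product of definite K\"ahler manifolds and of at most one Lorentzian surface; on each factor, $A_B$ is given by a constant multiple of the K\"ahler or area form. The factor $N_0$ is one of the following:
\begin{itemize}
\item[(c1)] an arbitrary manifold, possibly a point, with $A_0=0$ and $\zeta=0$;
\item[(c2)] a line, with $A_0=0$ and $c\neq0$;
\item[(c3)] a manifold \eqref{eq:wave} of dimension at least $3$, with $\varphi=\kappa\rho$ and $\zeta=-\kappa\,\de_v$, $\kappa\in\mathbb{R}$.
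\end{itemize}
\end{itemize}
In (a) and (c) the signs are chosen so that $g$ is Lorentzian. Conversely, $h$ is a CCKY form in all these cases.
\end{thm}

By Theorem \ref{thm:main}, the next result covers all Einstein metrics with a CCKY form, in any signature.

\begin{thm}\label{thm:einstein}
The model \eqref{eq:model}, with $n\geq3$, satisfies $\Ric=\Lambda g$ if and only if there is a real polynomial $P(s)=\Lambda s^\ell+(\text{lower order terms})$ such that
\begin{equation}\label{eq:einstein}
\Ric_N=P(A_N^2)\qquad\text{and}\qquad
\frac{x_i^2}{\chi(x_i)}\,\frac{d}{dx_i}\left(\frac{\chi(x_i)F_i}{x_i}\right)+\frac{2c}{x_i^2}=P(x_i^2)\quad\text{for all }i.
\end{equation}
If, in addition, some eigenvalue is isotropic, then $P=0$ and $c=0$. In this case $g$ and $g_N$ are Ricci-flat, and $F_j=b_jx_j/\chi(x_j)$ with constants $b_j$.
\end{thm}

For a principal form the seed is a point or a line, and we get the answer to the problem stated above.

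\begin{cor}\label{cor:principal}
Let $h$ be principal and $n\geq4$, in any signature. Near a regular point we can take $\theta_a=dt_a$, and
$$
g=\sum_ig_i\quad(n=2\ell),\qquad
g=\sum_ig_i+\frac{c}{p(0)}\Big(\sum_{a=0}^{\ell}\sigma_adt_a\Big)^2\quad\text{or}\quad g=\sum_ig_i\pm p(0)\,dt_\ell^2\quad(n=2\ell+1),
$$
where the two odd-dimensional forms correspond to $c\neq0$ and $c=0$. The metric is Einstein if and only if
$$
F_i=\tilde P(x_i^2)+b_ix_i\quad(n\text{ even}),\qquad F_i=\tilde P(x_i^2)+c\,x_i^{-2}+b_i\quad(n\text{ odd}),
$$
with constants $b_i$ and a real polynomial $\tilde P(s)=\frac{\Lambda}{n-1}s^\ell+(\text{lower order terms})$. If $\Lambda\neq0$, no eigenvalue is isotropic, and $g$ is a real form of the Kerr--NUT--(A)dS family (including its limit $c=0$).
\end{cor}

\begin{rem}
The integer $\ell$, the functions $F_i$ of $z_i$ and the germ of the seed are constructed canonically from $(g,h)$. They also determine $(g,h)$, because the $\alpha_a$ are unique up to exact forms. Hence they form a complete system of local invariants, up to the order of the $z_i$.
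\end{rem}

\subsubsection{Differences with the Riemannian case and strategy of the proofs}

In the Riemannian case, the gradients of the eigenvalues and the Killing vector fields are independent and provide a coordinate frame. An isotropic gradient is tangent to the orbits of the Killing vector fields, so this frame collapses. Furthermore, $A$ need not be diagonalizable.

We follow the idea used by Manno and Salis \cite{ms} for Benenti tensors on para-K\"ahler surfaces. They obtain commuting Killing vector fields from the characteristic polynomial and observe that the gradient of an eigenvalue lies in the corresponding eigenplane. When this gradient is isotropic, they complete the frame with the \emph{other} null direction of the plane. Here $A/x$ is a para-complex structure on the eigenplane of a real pair $\pm x$, so the same choice is available. We add the normalization $g(e,\xi)=1$ of the null eigenvectors $e$. It makes them commute, whether or not the eigenvalues are isotropic, and so avoids a division into cases.

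Other ingredients also have known counterparts. The Killing vector fields are those of \cite{kkpf}. The argument for the simplicity of the non-constant eigenvalues is adapted from K\"ahler geometry \cite{acg,bmr}, and the term $g_N(p(A_N^2)\cdot,\cdot)$ is modelled on \cite{bmr,hoy2}. The second expression for $g_i$ is the multi-Kerr--Schild form of \cite{cl}. For principal forms, examples with $F_i\equiv0$ are due to \cite{fkk2}, and our contribution is the completeness of the list. For definite metrics, Theorem \ref{thm:einstein} recovers results of \cite{hhoy,hoy2}.

Two limitations concern metrics that are neither definite nor Lorentzian. We reduce the seeds to parallel $2$-forms, but we do not classify the latter. Also, we do not treat nilpotent forms of rank $2$ whose field $\xi$ is not Killing; for $n\geq4$ these are never principal, and the metric is never Einstein.

\subsection{Structure of the paper}

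In Section \ref{sec:killing} we show that $\xi$ is Killing and construct the canonical Killing vector fields. In Section \ref{sec:prelim} we study the null eigenvectors and prove some identities for seeds. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}. In Section \ref{sec:seeds} we describe the seeds, and in Section \ref{sec:lor} we prove Theorem \ref{thm:lor}. Section \ref{sec:einstein} deals with the Einstein equation.

\section{Curvature identities and canonical Killing vector fields}\label{sec:killing}

Write $C=\nabla\xi=S+\Omega$, with $S$ self-adjoint and $\Omega$ skew-adjoint. Differentiating \eqref{eq:cky} gives
\begin{equation}\label{eq:curv}
[A,R(X,Y)]=CX\wedge Y+X\wedge CY .
\end{equation}
The first identity of the next proposition goes back to Tachibana \cite{tac}.

\begin{prop}\label{prop:killing}
For $n\geq3$ one has $[A,\Ric]=2(n-2)S$ and $SA+AS=[\Omega,A]$. Moreover, $S=0$ wherever $A$ has rank at least $4$. In particular, if $\xi$ is Killing, then $\Omega$ and $\Ric$ commute with $A$.
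\end{prop}

\begin{proof}
For any endomorphisms $L$ and $L'$,
\begin{equation}\label{eq:contr}
\tr\big(X\mapsto(LX\wedge L'Y+L'X\wedge LY)Z\big)=g\big(((\tr L)L'+(\tr L')L-LL'-L'L)Y,Z\big).
\end{equation}
Contract \eqref{eq:curv} in this way. The term $\tr(X\mapsto AR(X,Y)Z)$ is skew in $Y,Z$, so the symmetric part reads $\frac12[A,\Ric]=(\tr S)\,\mathrm{Id}+(n-2)S$. Taking the trace gives $\tr S=0$, and the first identity follows.

Let $\widehat L(X\wedge Y)=LX\wedge Y+X\wedge LY$, that is, $\widehat L(W)=LW+WL^*$. If we view $R$ as a self-adjoint operator on bivectors, \eqref{eq:curv} becomes $\widehat AR=\widehat C$. Its adjoint is $R\widehat A=-\widehat{C^*}$. Evaluating the latter on the bivector $A$ gives $C^*A+AC=0$, which is the second identity.

Computing $\widehat AR\widehat A$ in two ways, we get $\widehat C\widehat A+\widehat A\widehat{C^*}=0$. Put $\Gamma=SA+AS$. Since $CA+AC^*=2\Gamma$, this equation reads
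$$
\widehat\Gamma(X\wedge Y)+SX\wedge AY+AX\wedge SY=0 .
$$
By \eqref{eq:contr}, $(n-3)\Gamma=0$. If $A$ has rank at least $4$, then $n\geq4$, and so $SX\wedge AY+AX\wedge SY=0$. Exterior multiplication by $AX$ gives $AX\wedge SX\wedge AY=0$ for all $Y$. Hence $SX=s(X)AX$ whenever $AX\neq0$, and $s(X)+s(Y)=0$ whenever $AX$ and $AY$ are independent. Using three vectors with independent images, we find $s=0$. Thus $S=0$.
\end{proof}

We now work near a regular point. Let $\xi_z$ be the component of $\xi$ in the generalized eigenspace of $A^2$ with eigenvalue $z$. The following lemma does not require $\xi$ to be Killing.

\begin{lemma}\label{lem:grad}
One has
\begin{equation}\label{eq:logdet}
\grad\log\det(t-A)=2(t^2-A^2)^{-1}A\xi .
\end{equation}
If $z\neq0$ is an eigenvalue of $A^2$ of multiplicity $2m$, then $A^2\xi_z=z\xi_z$ and $2A\xi_z=-m\grad z$. If $z=0$, then $A\xi_z=0$.
\end{lemma}

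\begin{proof}
Formula \eqref{eq:logdet} follows from \eqref{eq:cky} and $\tr(L\circ(X\wedge\xi))=g(X,(L^*-L)\xi)$. With $s=t^2$, its left-hand side is $-\sum_{z\neq0}m\grad z/(s-z)$. Compare the principal parts at $s=z$.
\end{proof}

From here to the end of Section \ref{sec:necessity}, $\xi$ is Killing. Let $z_1,\dots,z_\ell$ be the non-constant eigenvalues of $A^2$ and $E_i$ their generalized eigenspaces. Let $E$ be the sum of the remaining ones. The splitting $\bigoplus_iE_i\oplus E$ is orthogonal and $\Omega$-invariant. By Lemma \ref{lem:grad},
$$
\xi=\sum_i\xi_i+\xi_E,\qquad 0\neq\xi_i\in E_i,\qquad A\xi_E=0 .
$$
We define $p$, $p_i$, $\sigma_a$, $\sigma_a^i$ and $U_i$ as in Section \ref{sec:model}.

\begin{prop}\label{prop:tower}
Each $E_i$ has dimension $2$. The vector fields $K_0=\xi,K_1,\dots,K_\ell$ defined by
\begin{equation}\label{eq:V}
V(s):=\sum_ip_i(s)\,\xi_i+\frac{p(s)}{s}\,\xi_E=\sum_{a=0}^{\ell}s^{\ell-1-a}K_a
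\end{equation}
are real, preserve $g$ and $A$, and commute. The function $F_i:=U_i\,g(\xi_i,\xi_i)$ depends only on $z_i$, holomorphically if $z_i$ is not real.
\end{prop}

\begin{proof}
Let $2m_i=\dim E_i$. For fixed $s$ outside the spectrum of $A^2$, put $q=\prod_i(s-z_i)^{m_i}$, $G=(s-A^2)^{-1}$ and $u=G\xi$. By \eqref{eq:logdet}, $\grad q=2qAu$. Differentiating $(s-A^2)u=\xi$ and using $g(\xi,Au)=0$, we get
$$
\nabla_X(qu)=q\big[\,g(X,Au)u-g(X,u)Au+g(\xi,u)\,GAX+G\Omega X\,\big].
$$
The right-hand side is a skew-adjoint operator applied to $X$, because $\Omega$ commutes with $A$. Hence
$qu=q\big(\sum_i\xi_i/(s-z_i)+\xi_E/s\big)$ is Killing. By continuity, this holds for every $s\neq0$.

Suppose that $m_i\geq2$, and take $s=z_i(o)$ at some point $o$. Then $qu=(s-z_i)Y$ with $Y$ smooth. At $o$ this field vanishes, and its covariant derivative is skew-adjoint of rank at most one, hence zero. Therefore $qu\equiv0$. However, its $E_i$-component is non-zero at the nearby points where $z_i\neq s$. Thus $m_i=1$ and $qu=V(s)$.

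Since $h(V(s),\cdot)=\frac12\,dp(s)$ and $dh=0$, the field $V(s)$ preserves $h$. It then preserves $A$, $\xi$ and every $V(s')$.

Finally, let $f(s)=g(V(s),\xi)$, so that $F_i=f(z_i)$. As $V(s)$ and $\xi$ are commuting Killing fields, $\grad f(s)=-2\Omega V(s)$. On the plane $E_i$ we have $\Omega=\omega_iA$ for some function $\omega_i$. Hence $\Omega V(z_i)=U_i\omega_iA\xi_i$ is a multiple of $\grad z_i$, and $dF_i$ is a multiple of $dz_i$.
\end{proof}

We put $V_i=V(z_i)=U_i\xi_i$. From \eqref{eq:V} we also read
\begin{equation}\label{eq:K}
K_a=\sum_i\sigma^i_a\xi_i+\sigma_a\xi_E\quad(a<\ell),\qquad K_\ell=p(0)\,\xi_E .
\end{equation}

\section{Preliminary results on null eigenvectors and seeds}\label{sec:prelim}

\subsection{The normalized null eigenvectors}

The plane $E_i$ is the sum of two null eigenlines of $A$, with eigenvalues $\pm x_i$. Since $\xi_i\neq0$, at least one of them is not orthogonal to $\xi$. Choose the signs of the $x_i$, compatibly for conjugate pairs, so that there are vector fields $e_i$ with
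$$
Ae_i=x_ie_i,\qquad g(e_i,\xi)=1 .
$$
From $\grad x_j=-A\xi_j/x_j$ we get $e_i(x_j)=\delta_{ij}$. The fields $K_a$ preserve $g$, $A$ and $\xi$, so they commute with the $e_i$.

\begin{lemma}\label{lem:e}
The fields $e_i$ commute. They preserve the distribution $E$ and the tensors $A$ and $g(p(A^2)^{-1}\cdot,\cdot)$ on it. For sections $Y,Z$ of $E$,
\begin{equation}\label{eq:bracket}
[Y,Z]_{E_i}=-2\,g\big(A(z_i-A^2)^{-1}Y,Z\big)\,\xi_i .
\end{equation}
\end{lemma}

\begin{proof}
Write $e=e_i$ and $x=x_i$. Differentiating $Ae=xe$ gives
\begin{equation}\label{eq:de}
(x-A)\nabla_Xe=X-g(X,e)\,\xi-X(x)\,e .
\end{equation}
Let $X\in E_i^\perp$. Then the right-hand side is $X$, and $g(\nabla_Xe,\xi)=-g(e,\Omega X)=0$. Hence
\begin{equation}\label{eq:optical}
\nabla_Xe=(x-A)^{-1}X-g\big((x-A)^{-1}X,\xi\big)\,e .
\end{equation}
It follows that
$$
(\Lie_eA)X=(e\wedge\xi)X-\nabla_{AX}e+A\nabla_Xe=g(\xi,X)e-g(X,\xi)e=0 .
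$$
Taking $X=e_j$, we see that $[e_i,e_j]$ is a multiple of $e_j$. By symmetry it is also a multiple of $e_i$, so it vanishes. Since $E$ is the kernel of a polynomial in $A$ with constant coefficients, the same identity shows that $e$ preserves $E$ and $A|_E$.

On $E$, the symmetric part of \eqref{eq:optical} gives $\Lie_eg=2x\,g((z_i-A^2)^{-1}\cdot,\cdot)$. Also $\Lie_e\,p(A^2)=2x(z_i-A^2)^{-1}p(A^2)$. Thus $g(p(A^2)^{-1}\cdot,\cdot)$ is preserved. The skew part gives $g([Y,Z],e)=-2g(A(z_i-A^2)^{-1}Y,Z)$. As $[Y,Z]$ annihilates $x_i$, its $E_i$-component is a multiple of $\xi_i$, and \eqref{eq:bracket} follows.
\end{proof}

\subsection{Identities for seeds}

\begin{lemma}\label{lem:seed}
On a seed, with $\Omega_N=\nabla^N\zeta$ and $m\geq1$,
\begin{equation}\label{eq:power}
(\nabla^N_XA_N^m)Y=\eta(Y)A_N^{m-1}X-g_N(X,A_N^{m-1}Y)\,\zeta,
\end{equation}
\begin{equation}\label{eq:AOmega}
A_N\Omega_N=\Omega_NA_N=\zeta\otimes\eta-c\,\mathrm{Id}.
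\end{equation}
The field $\zeta$ preserves $A_N$, both $\chi$ and $c$ are constant, and $g_N(A_N^m\cdot,\cdot)$ is closed for odd $m$. If $c\neq0$, the generalized kernel of $A_N$ is spanned by $\zeta$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:power} follows from the Leibniz rule and $A_N(X\wedge\zeta)A_N=0$. For odd $m$, its cyclic sum gives the closedness. Differentiating $A_N\zeta=0$ gives the value of $A_N\Omega_N$. This value is self-adjoint, so $A_N$ and $\Omega_N$ commute. Together with $\nabla^N_\zeta A_N=0$, this gives $\Lie_\zeta A_N=0$. The polynomial $\chi$ is constant by \eqref{eq:logdet}.

Where $c\neq0$, \eqref{eq:AOmega} shows that $\ker A_N$ is spanned by $\zeta$. This line is non-null, so it is not contained in the image of $A_N$ and equals the generalized kernel. It is preserved by $\Omega_N$, hence $\Omega_N\zeta=0$ and $dc=0$. Therefore $c$ is constant.
\end{proof}

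\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The first assertion follows from Proposition \ref{prop:killing}.

\subsection{Construction of the coordinates}\label{sec:necessity}

Put $v_i=e_i$ if $x_i$ is not purely imaginary. If it is, $E_i$ is the complexification of a definite plane, so $F_i\neq0$. In this case put $v_i=e_i-V_i/F_i=-Q_i^{-1}\grad x_i$, which is purely imaginary.

The field $V_i/F_i$ is a combination of the $K_a$ with coefficients depending only on $x_i$. Hence, by Proposition \ref{prop:tower} and Lemma \ref{lem:e}, the fields
$$
v_1,\dots,v_\ell,\ K_0,\dots,K_{\ell-1}
$$
commute, and they preserve $E$, $A|_E$, $g(p(A^2)^{-1}\cdot,\cdot)|_E$ and $K_\ell$. The polynomials $p_i$ are linearly independent, so by \eqref{eq:K} these fields span a complement of $E$.

Let $N$ be a transversal to this complement inside a level set of $(x_1,\dots,x_\ell)$. The flows of the real and imaginary parts of the above fields give coordinates $(x,t)$, complementary to $N$, with $v_i=\de_{x_i}$ and $K_a=\de_{t_a}$ for $a<\ell$. The distribution $E$ is the common kernel of the $dx_i$ and of forms $\theta_a=dt_a+\alpha_a$, with $\alpha_a$ defined on $N$. We identify vector fields on $N$ with their lifts to $E$. The three invariant tensors descend to $N$, where we call them $A_N$, $g_N$ and $\zeta$. Then $A_N\zeta=0$, and $\zeta$ is Killing for $g_N$.

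For vector fields $Y,Z$ on $N$,
\begin{equation}\label{eq:lift}
[Y,Z]=[Y,Z]_N-\sum_{a<\ell}d\alpha_a(Y,Z)\,K_a .
\end{equation}
By \eqref{eq:K}, equation \eqref{eq:bracket} is therefore equivalent to $\sum_a\sigma^i_a\,d\alpha_a=-2g_N(A_Np_i(A_N^2)\cdot,\cdot)$ for all $i$. This is the formula for $d\alpha_a$ in \eqref{eq:theta}.

Again by \eqref{eq:K}, a tangent vector $X$ with projection $X_N$ to $N$ decomposes orthogonally as
\begin{equation}\label{eq:decomp}
X=\sum_i\big(dx_i(X)\,v_i+\vartheta_i(X)\,\xi_i\big)+\Big(X_N+\frac{\Theta(X)}{p(0)}\,\zeta\Big).
\end{equation}
Since $g(e_i,e_i)=0$, $g(e_i,\xi_i)=1$, $g(\xi_i,\xi_i)=Q_i$ and $h(e_i,\xi_i)=x_i$, we obtain \eqref{eq:model}. It remains to see that $N$ is a seed, which follows from the next lemma.

\subsection{The equation along $E$}

Let $(g,h)$ be given by \eqref{eq:theta}--\eqref{eq:model}, where we only assume that $A_N$ is skew-adjoint and $A_N\zeta=0$. Define $E$, $v_i=\de_{x_i}$, $K_a=\de_{t_a}$ and $K_\ell=\zeta$ as above, and put
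$$
\xi=K_0,\qquad V(s)=\sum_{a=0}^\ell s^{\ell-1-a}K_a,\qquad V_i=V(z_i),\qquad \xi_i=V_i/U_i,\qquad \xi_E=\zeta/p(0).
$$
Evaluating $\vartheta_i$ and $\Theta$ on $V(s)$ shows that \eqref{eq:V}, \eqref{eq:K} and the orthogonal decomposition \eqref{eq:decomp} hold, with $E_i$ spanned by $v_i$ and $\xi_i$. Put
$$
\Delta_X=\nabla_XA-X\wedge\xi,\qquad \psi(s)=\frac{p(s)-p(0)}{s},\qquad \Psi(X,Y)=g_N\big(A_N\psi(A_N^2)X,Y\big).
$$

\begin{lemma}\label{lem:E}
The pair $(A_N,\zeta)$ solves \eqref{eq:cky} on $N$ if and only if $(\Delta_XY)_E=0$ for all $X,Y\in E$. In this case
\begin{equation}\label{eq:nablaE}
(\nabla_XY)_E=\nabla^N_XY+\Psi(X,Y)\,\xi_E
\end{equation}
for all vector fields $X,Y$ on $N$.
\end{lemma}

\begin{proof}
Fix $x$, and define a connection on $N$ by $D_XY=(\nabla_XY)_E-\Psi(X,Y)\xi_E$. By \eqref{eq:lift} and \eqref{eq:K}, $[X,Y]_E=[X,Y]_N+2\Psi(X,Y)\xi_E$, so $D$ is torsion-free. Let $\tilde g=g_N(p(A_N^2)\cdot,\cdot)$. Then $\tilde g(\xi_E,\cdot)=\eta$ and $\Psi(X,A_NY)=p(0)g_N(X,Y)-\tilde g(X,Y)$. Hence
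\begin{align}
(D_X\tilde g)(Y,Z)&=\Psi(X,Y)\eta(Z)+\Psi(X,Z)\eta(Y),\label{eq:Dg}\\
(D_XA_N)Y&=\eta(Y)X-g_N(X,Y)\zeta+(\Delta_XY)_E .\label{eq:DA}
\end{align}
Suppose that the last term of \eqref{eq:DA} vanishes. Then \eqref{eq:power} holds for $D$, so $g_N((D_Xp(A_N^2))Y,Z)$ equals the right-hand side of \eqref{eq:Dg}. Thus $Dg_N=0$, that is, $D=\nabla^N$, and \eqref{eq:DA} is equation \eqref{eq:cky} on $N$.

Conversely, if \eqref{eq:cky} holds on $N$, then $\nabla^N$ satisfies \eqref{eq:Dg} by \eqref{eq:power}. A torsion-free connection is determined by the derivative of a non-degenerate metric. Hence $D=\nabla^N$, and \eqref{eq:DA} gives $(\Delta_XY)_E=0$.
\end{proof}

\subsection{The converse}

We show that $\Delta=0$ for every model. Replacing $F_i$ by $F_i+\varepsilon$ and letting $\varepsilon\to0$, we may work near a point where all $F_i\neq0$. Then $E_i$ has a basis of two null vectors $e$ with $g(e,\xi)=1$. They are $\pm v_i+V_i/F_i$ if $x_i$ is purely imaginary, and $v_i$, $-v_i+2V_i/F_i$ otherwise. Each satisfies $Ae=\lambda e$ and $e(\lambda)=1$, with $\lambda=\pm x_i$.

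We use the frame of $E_i^\perp$ formed by $v_j$, $V_j$ $(j\neq i)$ and vector fields on $N$. It commutes with $v_i$, and the values of $\xi^\flat$ on it do not depend on $x_i$. The Gram matrix of $(v_j,V_j)$ is $U_j$ times a function of $x_j$. Moreover, the $K_a$ preserve the whole model, and $e\mp v_i$ is a combination of them with coefficients constant along $E_i^\perp$ and $\xi$. Consequently $e$ commutes with $\xi$ and preserves $E_i^\perp$, and on $E_i^\perp$ we have
$$
\Lie_eg=2\lambda\,g\big((z_i-A^2)^{-1}\cdot,\cdot\big),\qquad \Lie_e\xi^\flat=0 .
$$

Next, \eqref{eq:bracket} holds for all sections $Y,Z$ of $E_i^\perp$. For vector fields on $N$ it follows from \eqref{eq:lift}. The only other brackets of the frame that leave $E_i^\perp$ are $[v_j,V_j]=2x_jV'(z_j)$. By \eqref{eq:V}, their $E_i$-component is $2x_jU_j\xi_i/(z_j-z_i)$, as required.

Now apply the formula $2g(\nabla_Xe,Z)=(\Lie_eg)(X,Z)+de^\flat(X,Z)$ with $Z\in E_i^\perp$. Since $\nabla_Xe$ is orthogonal to $e$, we obtain, modulo $e$,
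$$
\nabla_Ye\equiv(\lambda-A)^{-1}Y\quad(Y\in E_i^\perp),\qquad \nabla_ee\equiv0,\qquad\nabla_\xi e\equiv0 .
$$
Thus $(\nabla_XA)e=X(\lambda)e+(\lambda-A)\nabla_Xe$ equals $Y$, $e$, $0$ for $X=Y$, $e$, $\xi$, respectively. These are the values of $(X\wedge\xi)e$. Hence every $\Delta_X$ annihilates all the $E_i$.

Finally,
$$
h=-\tfrac12\,d\Big(\sum_{a<\ell}\sigma_{a+1}\theta_a\Big)+g_N(A_N^{2\ell+1}\cdot,\cdot)
$$
is closed, so the cyclic sum of $g(\Delta_XY,Z)$ vanishes. Therefore $g(\Delta_XY,Z)=0$ as soon as one argument lies in some $E_i$. The remaining components vanish by Lemma \ref{lem:E}. This proves Theorem \ref{thm:main}. \qed

\medskip
We record two formulas for later use. Put
$$
G_i=(z_i-A^2)^{-1}\ \text{ on }E_i^\perp,\qquad \de_i=\de/\de z_i,\qquad Q=g(\xi,\xi)=\sum_jQ_j+\frac{c}{p(0)}.
$$

\begin{cor}\label{cor:Omega}
For $X\in E$, the part of $\nabla_X$ that interchanges $E$ and $E^\perp$ is
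\begin{equation}\label{eq:T}
T_X=\sum_i\big(AG_iX\wedge\xi_i-G_iX\wedge A\xi_i\big).
\end{equation}
Moreover, $\Omega=\omega_iA$ on $E_i$ with $\omega_i=\de_iQ$, and $\Omega=\sum_iQ_iAG_i+\Omega_N/p(0)$ on $E$.
\end{cor}

\begin{proof}
For any eigenvector field $e$ in $E_i$ with eigenvalue $\lambda$, equation \eqref{eq:cky} gives $(\nabla_Xe)_E=g(\xi,e)(\lambda+A)G_iX$. This is \eqref{eq:T}. Together with \eqref{eq:nablaE}, it gives $\Omega|_E$. The value of $\omega_i$ follows from $\grad Q=-2\Omega\xi$ and $\grad z_i=-2A\xi_i\neq0$.
\end{proof}

\section{Description of the seeds}\label{sec:seeds}

In this section we omit the index $N$.

\begin{prop}\label{prop:twist}
Every twisted product is a seed, and every seed is locally a twisted product.
\end{prop}

\begin{proof}
On a seed, let $\mathcal V$ be the generalized kernel of $A$ and $\mathcal H=\mathcal V^\perp$. The part $T'_X$ of $\nabla_X$ that interchanges them satisfies $[T'_X,A]=X_{\mathcal H}\wedge\zeta$. The spectra of $A$ on $\mathcal V$ and $\mathcal H$ are disjoint, so $T'_X=-A^{-1}X_{\mathcal H}\wedge\zeta$. Thus $\mathcal V$ is integrable and totally geodesic. For sections $X,Y$ of $\mathcal H$ and $W$ of $\mathcal V$,
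\begin{equation}\label{eq:oneill}
(\nabla_XY)_{\mathcal V}=g(A^{-1}X,Y)\,\zeta,\qquad(\nabla_XW)_{\mathcal H}=-\eta(W)A^{-1}X .
\end{equation}
Since $A^{-1}$ is skew-adjoint and commutes with $A$, the tensors $g|_{\mathcal H}$ and $A|_{\mathcal H}$ descend to the local leaf space $B$ of $\mathcal V$. By \eqref{eq:cky}, $A_B$ is parallel.

Let $X$ be the lift to $\mathcal H$ of a vector field on $B$. Then $\Lie_Xg=0$ on $\mathcal V$. The vectors $(\Lie_XA)W$ and $[X,\zeta]$ lie in $\mathcal V$, while their expressions through $\nabla$ lie in $\mathcal H$; hence they vanish. By \eqref{eq:oneill}, the fields $X+\alpha(X)\zeta$ obtained from coordinate fields on $B$ commute. Their flows identify the leaves with one of them, $N_0$, and preserve $g$, $A$ and $\zeta$ on the leaves. This is the twisted product.

Conversely, a twisted product is a pseudo-Riemannian submersion with totally geodesic fibres, and \eqref{eq:oneill} holds by the Koszul formula. Equation \eqref{eq:cky} follows block by block, and $\zeta$ is Killing.
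\end{proof}

It remains to describe the seeds with $A$ nilpotent. If $\zeta\equiv0$, then $A$ is parallel. If $c\neq0$, then $N$ is a line, by Lemma \ref{lem:seed}. The last possibility does not occur for definite metrics.

\begin{prop}\label{prop:null}
Let $A$ be nilpotent, $c=0$ and $\zeta\neq0$. Near every point of an open dense set, $\nabla\zeta=\mu A^{2k-1}$ for some $k\geq1$ and some constant $\mu\neq0$. Moreover, $N$ is the seed of a pair $(M,g_M,h)$ in which $h$ is the restriction to $r=1$ of a parallel $2$-form on the cone $dr^2+\mu r^2g_M$.
\end{prop}

\begin{proof}
Work where $A^m=0\neq A^{m-1}$ with $m$ constant. By \eqref{eq:AOmega}, $m\geq2$. By \eqref{eq:power}, the image of $A^{m-1}$ is spanned by $\zeta$. A skew-adjoint operator cannot have rank one, so $m-1=2k$ and $A^{2k}=\mu^{-1}\zeta\otimes\eta$ for some function $\mu$. Put $L=A^{2k-1}-\mu^{-1}\nabla\zeta$. Differentiating the last relation gives
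$$
\eta(Y)LX+g(LX,Y)\,\zeta=X(\mu^{-1})\,\eta(Y)\,\zeta .
$$
So $L$ is skew-adjoint of rank at most one. Hence $L=0$ and $\mu$ is constant.

Let $M$ be the model over $N$ with $\ell=k-1$, real $x_i$ and $F_i=\mu z_i^\ell$. Lagrange interpolation gives $Q=\mu\sum_iz_i$ and $\sum_iQ_i/(z_i-s)=\mu(1-s^\ell/p(s))$. Since $A^{2\ell+3}=0$ on $N$, Corollary \ref{cor:Omega} gives $\nabla\xi=\mu A$ on all of $M$. By the Gauss and Weingarten formulas for the umbilic hypersurfaces $r=\mathrm{const}$, this equation and \eqref{eq:cky} say that $d(r^2\xi^\flat)$ is parallel on the cone (cf.\ \cite{sem}). Its restriction to $r=1$ is $2\mu h$.
\end{proof}

\section{Proof of Theorem \ref{thm:lor}}\label{sec:lor}

We work near a regular point where $A$ has constant rank. We use the standard normal forms in the Lorentz algebra. The non-zero eigenvalues are semisimple, and they are purely imaginary with definite eigenspaces, except possibly for one simple real pair. A non-zero nilpotent part has the form $u\wedge w$, with $u$ null, $w$ a unit spacelike vector and $g(u,w)=0$. It cannot occur together with a real pair.

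\subsection{Case of rank $2$}

\subsubsection{The case where $A$ is not nilpotent}

Here $TM=\Pi\oplus\ker A$, where $\Pi$ is a plane on which $A^2=z\neq0$. For a section $Y$ of $\ker A$, equation \eqref{eq:cky} gives
$$
A\nabla_XY=g(X,Y)\xi-g(\xi,Y)X .
$$
Take $X\in\ker A$ and project to $\ker A$. As $\dim\ker A\geq2$, we find $\xi\in\Pi$. It follows that $\Pi$ is totally geodesic. By Lemma \ref{lem:grad}, for sections $X,Y$ of $\ker A$,
$$
(\nabla_XY)_\Pi=g(X,Y)A\xi/z=-g(X,Y)\grad\log f,\qquad f=|z|^{1/2},\qquad \grad f\in\Pi .
$$
So both distributions are integrable, the metric on $\Pi$ is constant along $\ker A$, and $f^{-2}g|_{\ker A}$ is constant along $\Pi$. This is (a). Conversely, every $2$-form on a surface solves \eqref{eq:cky}, and the above formulas hold in any warped product. Hence (a) solves \eqref{eq:cky}.

\subsubsection{The case where $A$ is nilpotent}\label{sec:nilp}

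Write $A=u\wedge w$. By Lemma \ref{lem:grad}, $A\xi=0$. Differentiating, we see that $g(\xi,\xi)X-g(X,\xi)\xi$ lies in the image of $A$ for all $X$. Since $n\geq4$, this forces $g(\xi,\xi)=0$ and $\xi\in\operatorname{im}A\cap\ker A$. Thus $\xi=fu$ for some function $f$. The rest of the argument also holds in dimension $3$.

Differentiating first $A^2=-u\otimes u^\flat$ and then $A=u\wedge w$, we find that \eqref{eq:cky} is equivalent to
\begin{equation}\label{eq:uw}
\nabla_Xu=-fAX,\qquad\nabla_Xw=-f\big(X-g(w,X)w\big)+\beta(X)\,u
\end{equation}
for some $1$-form $\beta$. Hence $u$ is Killing, $du^\flat=-2f\,w^\flat\wedge u^\flat$ and $dw^\flat=\beta\wedge u^\flat$. So there are functions $\varphi,y,\rho$ with $u^\flat=e^{2\varphi}dy$ and $w^\flat\equiv d\rho$ modulo $dy$. Adding a multiple of $u$ to $w$, we may take $w=\grad\rho$. Then $\beta$ is a multiple of $dy$. The formula for $du^\flat$ gives $\varphi=\varphi(y,\rho)$ and $f=-\varphi_\rho$.

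Use the flow of $w$ to write $g=d\rho^2+g_\rho$. By \eqref{eq:uw}, $[w,u]=0$, and $\de_\rho(e^{-2\varphi}g_\rho)$ is a multiple of $dy^2$. Hence $e^{-2\varphi}g_\rho=\bar g+H\,dy^2$, where $\bar g$ is the value at a fixed $\rho$ and $u(H)=0$. The field $u$ is Killing for $\bar g$, and $\bar g(u,\cdot)=dy$.

Choose a $\bar g$-null hypersurface transverse to $u$, parametrize its generators by $y$, and move it by the flow of $u=\de_v$. In the resulting coordinates, $\bar g=2\,dy\,dv+\gamma$. This is (b).

Conversely, \eqref{eq:wave} satisfies \eqref{eq:uw}, since $\nabla u^\flat=\frac12du^\flat$ and $\nabla d\rho=\frac12\de_\rho g$. Note that $\xi=-\varphi_\rho\de_v$ is Killing exactly when $\varphi_\rho$ is a constant $\kappa$. In that case we can arrange $\varphi=\kappa\rho$ by redefining $y$, $\gamma$ and $H$.

\subsection{Case of rank $0$ or at least $4$}

Now $\xi$ is Killing, so Theorem \ref{thm:main} and Proposition \ref{prop:twist} apply. The restrictions on the $x_i$ follow from the normal forms recalled above. The eigenspaces of $A_B^2$ are parallel and non-degenerate, so they split $B$ locally into the factors described in (c).

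If $A_0=0$, then $X\wedge\zeta=0$ on $N_0$. Hence $\zeta=0$ or $\dim N_0=1$, which gives (c1) or (c2).

If $A_0\neq0$, all the $x_i$ are purely imaginary. Then $p(0)>0$ and $g_0$ is Lorentzian. By Lemma \ref{lem:seed}, $c=0$ and $\zeta\in\operatorname{im}A_0\cap\ker A_0$. So Section \ref{sec:nilp} applies to $N_0$ and gives (c3).

The converse follows from Theorem \ref{thm:main} and Proposition \ref{prop:twist}. \qed

\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
Block containing the time direction & $A$ on this block & Component of $\xi$\\
\hline
$E_i$ with $F_i\neq0$ & boost, non-constant & non-isotropic\\
$E_i$ with $F_i\equiv0$ & boost, non-constant & isotropic, non-zero\\
\hline
Lorentzian surface in $B$ & boost, constant & zero\\
\hline
$N_0$ of type (c1) or (c2) & zero & zero or timelike\\
$N_0$ of type (c3) & null rotation & zero or isotropic\\
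\hline
\end{tabular}
\caption{The Lorentzian configurations in case (c) of Theorem \ref{thm:lor}.}
\end{table}

\section{Einstein metrics with a closed conformal Killing--Yano form}\label{sec:einstein}

\subsection{The Ricci tensor of the model}

Let $\tau_i=\tr(G_i|_E)$, so that $z_i\tau_i=x_i\chi'(x_i)/\chi(x_i)$. The left-hand side of the second equation in \eqref{eq:einstein} is
$$
W_i:=2z_i\,\de_iF_i+(z_i\tau_i-1)F_i+2c/z_i ,
$$
and it depends only on $z_i$. Let $W(s)=\sum_jW_jp_j(s)/U_j$ be the polynomial of degree less than $\ell$ with $W(z_j)=W_j$.

\begin{prop}\label{prop:ricci}
The Ricci endomorphism preserves the splitting $\bigoplus_iE_i\oplus E$. On $E_i$ it is multiplication by $\de_i\big(\sum_jW_j/U_j\big)$. For $Y,Z\in E$,
$$
\Ric(Y,Z)=\Ric_N(Y,Z)-g_N\big(W(A_N^2)Y,Z\big).
$$
\end{prop}

\begin{proof}
By Proposition \ref{prop:killing}, $\Ric$ commutes with $A$. It therefore preserves the splitting and is a scalar $r_i$ on $E_i$. By Corollary \ref{cor:Omega} and \eqref{eq:AOmega},
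\begin{equation}\label{eq:AO}
A\Omega|_E=\sum_jQ_jA^2G_j+\frac{\zeta\otimes\eta-c}{p(0)},\qquad
\omega_i=\frac{\de_iF_i}{U_i}+\sum_{j\neq i}\frac{Q_i+Q_j}{z_j-z_i}-\frac{c}{z_i\,p(0)} .
\end{equation}

\emph{The blocks $E_i$.} Let $e=e_i$. Since $\xi(\dv e)=0$, we have
$$
r_i=\Ric(\xi,e)=\dv(\nabla_\xi e)-\tr(\nabla e\circ\Omega),\qquad \nabla_\xi e=\Omega e=\omega_ix_ie .
$$
By \eqref{eq:de} and $g(\nabla_ee,\xi)=-g(e,\Omega e)=0$, we have $\nabla_ee=0$. Moreover, $\nabla e$ takes values in $e^\perp$, and by \eqref{eq:optical} it induces $(x_i+A)G_i$ on $e^\perp/e\simeq E_i^\perp$. Skew-adjoint operators are trace-free, so
\begin{equation}\label{eq:ri}
r_i=\Big[\omega_i+2z_i\de_i\omega_i+2\sum_{j\neq i}\frac{z_i\omega_i-z_j\omega_j}{z_i-z_j}\Big]+\tr_E\big(G_i(z_i\omega_i-A\Omega)\big).
\end{equation}

Put $\tilde F_j=F_j-c/z_j$. Since $1/p(0)=-\sum_j1/(z_jU_j)$, we have $Q=\sum_j\tilde F_j/U_j$. For $i\neq j$, each term of $(z_i-z_j)Q$ is annihilated by $\de_i\de_j$. Hence $(z_i-z_j)\de_j\omega_i=\omega_i-\omega_j$. As the $U_j$ are homogeneous of degree $\ell-1$,
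$$
\sum_j\frac{2z_j\de_j\tilde F_j-\tilde F_j}{U_j}=2\sum_jz_j\omega_j+(2\ell-3)Q .
$$
These two identities show that the bracket in \eqref{eq:ri} is the $\de_i$-derivative of this sum.

Next, let $\phi(s)=\sum_jz_jQ_j/(z_j-s)$, so that $A\Omega|_E=\phi(A^2)-Q+\zeta\otimes\eta/p(0)$. The function
$$
(z_i-s)\phi(s)-z_iQ=\sum_{j\neq i}\frac{s(z_i-z_j)Q_j}{z_j-s}-\frac{c\,z_i}{p(0)}
$$
does not depend on $z_i$. Hence $(z_i-s)\de_i\phi=z_i\omega_i+Q-\phi$, and the trace in \eqref{eq:ri} equals $\de_i\big(\sum_jz_j\tau_jQ_j+c/p(0)\big)$. Since
$$
W_j=(2z_j\de_j\tilde F_j-\tilde F_j)+z_j\tau_jF_j-c/z_j ,
$$
the two contributions add up to $r_i=\de_i\sum_jW_j/U_j$.

\smallskip
\emph{The block $E$.} Let $Y,Z$ be vector fields on $N$. Let $e\in E_i$ be an eigenvector with eigenvalue $\lambda$. By \eqref{eq:curv}, the coefficient of $e$ in $R(e,Y)Z$ is $g((\lambda+A)^{-1}(\omega_i\lambda+\Omega)Y,Z)$. Summing over $\lambda=\pm x_i$, we see that $E_i$ contributes
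\begin{equation}\label{eq:c1}
2\,g\big((z_i\omega_i-A\Omega)G_iY,Z\big)
\end{equation}
to the trace $\Ric(Y,Z)$.

For a vector field $X$ on $N$, the Gauss equation for the subbundle $E$ and \eqref{eq:lift} give
$$
(R(X,Y)Z)_E=R'(X,Y)Z+\sum_{a<\ell}d\alpha_a(X,Y)\,(\nabla_ZK_a)_E+[T_X,T_Y]Z .
$$
Here $R'$ is the curvature of the connection \eqref{eq:nablaE} on $N$, for fixed $x$. We take the trace of each term in $X$.

The first term gives $\Ric_N(Y,Z)$, because $\Psi(\zeta,\cdot)=0$, $\nabla^N_\zeta\Psi=0$ and $\dv\zeta=0$.

By \eqref{eq:K}, \eqref{eq:T} and \eqref{eq:nablaE}, $(\nabla_ZK_a)_E=\sum_i\sigma^i_aQ_iAG_iZ+\sigma_a\Omega_NZ/p(0)$. Since $p_i(A^2)=-p(A^2)G_i$, the second term gives
\begin{equation}\label{eq:c2}
2\sum_iQ_i\,g(A^2G_i^2Y,Z)-\frac{2}{p(0)}\,g_N\big(\psi(A^2)(\zeta\otimes\eta-c)Y,Z\big).
\end{equation}

By \eqref{eq:T}, $T_XT_YZ=\sum_iQ_i\big(z_i\,g(G_iY,Z)G_iX-g(AG_iY,Z)AG_iX\big)$. So the third term gives
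\begin{equation}\label{eq:c3}
\sum_iQ_i(z_i\tau_i-1)\,g(G_iY,Z).
\end{equation}

Add \eqref{eq:c1}, summed over $i$, to \eqref{eq:c2} and \eqref{eq:c3}, and insert the first formula of \eqref{eq:AO}. The multiples of $\eta(Y)\eta(Z)$ cancel, since $\psi(0)/p(0)=-\sum_i1/z_i$. What remains is $g_N(\Phi(A_N^2)Y,Z)$, where
$$
\Phi(s)=-\sum_ip_i(s)\Big[Q_i(z_i\tau_i-1)+2z_i\omega_i+\frac{2c}{p(0)}-2\sum_{j\neq i}\frac{s\,Q_j}{z_j-s}\Big]+\frac{2c\,\psi(s)}{p(0)} .
$$
This is a polynomial of degree less than $\ell$. By the second formula of \eqref{eq:AO},
$$
\Phi(z_i)=-U_i\Big[Q_i(z_i\tau_i-1)+2z_i\omega_i+\frac{2c}{p(0)}-2z_i\sum_{j\neq i}\frac{Q_i+Q_j}{z_j-z_i}\Big]-\frac{2c}{z_i}=-W_i .
$$
Hence $\Phi=-W$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:einstein} and of Corollary \ref{cor:principal}}

The case $\ell=0$ is trivial, so let $\ell\geq1$. By Proposition \ref{prop:ricci}, $\Ric=\Lambda$ on all the $E_i$ if and only if $\sum_jW_j/U_j=\Lambda\sum_jz_j+b$ for a constant $b$. Equivalently, the polynomial $P=W+\Lambda p$ has the form $\Lambda s^\ell+bs^{\ell-1}+\cdots$.

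This polynomial satisfies $P(z_j)=W_j$ for all $j$. Once its two leading coefficients are fixed, it is determined by any $\ell-1$ of these conditions. Hence it depends on none of the $z_i$, so its coefficients are real constants. Conversely, if $W_j=P(z_j)$ for a polynomial $P=\Lambda s^\ell+\cdots$ with constant coefficients, then $W=P-\Lambda p$, and the above condition holds.

In this situation, Proposition \ref{prop:ricci} gives
$$
\Ric-\Lambda g=\Ric_N-g_N\big(P(A_N^2)\cdot,\cdot\big)\qquad\text{on }E .
$$
This proves \eqref{eq:einstein}. If $F_i\equiv0$, then $P(z)=2c/z$ for infinitely many $z$. Hence $P=0$ and $c=0$, and \eqref{eq:einstein} integrates to $F_j=b_jx_j/\chi(x_j)$. Theorem \ref{thm:einstein} is proved.

A principal form with $n\geq4$ has rank at least $4$ at regular points, and $\ell=\lfloor n/2\rfloor$. So Theorem \ref{thm:main} applies with $\dim N\leq1$ and $A_N=0$. If $N$ is a line, then either $\zeta=0$, or $\zeta=\de_{t_\ell}$ and $g_N=c\,dt_\ell^2$. This gives the metrics of Corollary \ref{cor:principal}. Finally, integrate \eqref{eq:einstein} with $\chi=1$ for even $n$, and with $\chi(x)=x$ and $P(0)=0$ for odd $n$. \qed

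\subsection{The condition on the seed, and two examples}

Apply O'Neill's formulas for the Ricci tensor of a submersion with totally geodesic fibres \cite[9.36]{besse} to \eqref{eq:oneill}. The mixed components vanish by Proposition \ref{prop:killing}. The equation $\Ric_N=P(A_N^2)$ for a twisted product then becomes
$$
\Ric_B=P(A_B^2)-2c\,A_B^{-2},\qquad \Ric_{N_0}=P(A_0^2)+\tr(A_B^{-2})\,\zeta\otimes\eta .
$$
So, in Theorem \ref{thm:lor}(c), each factor of $B$ is Einstein with a prescribed constant. The condition on $N_0$ is:
\begin{itemize}
\item[(c1)] $\Ric_{N_0}=P(0)\,g_0$;
\item[(c2)] $P(0)=-c\tr(A_B^{-2})$;
\item[(c3)] $\Ric_{N_0}=P(0)\,g_0+\big(\kappa^2\tr(A_B^{-2})-P'(0)\big)e^{4\kappa\rho}dy^2$.
\end{itemize}

\begin{ex}
Let $n=4$, $x_1=r$ and $x_2=iq$, with $x_1$ isotropic. By Theorem \ref{thm:einstein}, the Einstein metrics of this type are exactly the Ricci-flat metrics
$$
g=2\,dr\,(dt_0+q^2dt_1)+\frac{r^2+q^2}{bq}\,dq^2+\frac{bq}{r^2+q^2}\,(dt_0-r^2dt_1)^2,\qquad bq>0
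$$
(cf.\ \cite{dr,tax,fkk2}). In any dimension, the Lorentzian Einstein metrics whose principal form has an isotropic eigenvalue are obtained in the same way. One takes $x_1$ real with $F_1=0$, and the other $x_j$ purely imaginary with $F_j=b_jx_j$ for even $n$, or $F_j=b_j$ and $c=0$ for odd $n$.
\end{ex}

\begin{ex}
Let $n=5$, $\ell=1$ and $x_1=ir$, and let $N$ be of type (c3) with $\kappa\neq0$. Put $\upsilon=e^{2\kappa\rho}dy$. The seed
$$
g_N=d\rho^2+2\,\upsilon\,dv+\frac{\Lambda}{4\kappa^2}\,\upsilon^2
$$
satisfies \eqref{eq:einstein} with $P(s)=\Lambda s-2\kappa^2$. Where $F>0$, we obtain the Lorentzian Einstein metrics
$$
g=\frac{dr^2}{F}+F\theta^2-2\kappa\,\theta\,\upsilon-\upsilon^2+r^2g_N,\qquad
\theta=dt_0-\frac{\upsilon}{\kappa},\qquad F=\frac{m}{r^2}-\kappa^2-\frac{\Lambda}{4}r^2,
$$
with $m\in\mathbb{R}$. Their CCKY form has maximal rank, but $A$ is not diagonalizable. Hence the pair $(g,h)$ is not a Wick rotation of any Riemannian pair.
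\end{ex}

\begin{thebibliography}{99}
\small

\bibitem{acg} V. Apostolov, D. M. J. Calderbank, P. Gauduchon, \emph{Hamiltonian 2-forms in K\"ahler geometry, I: general theory}, J. Differential Geom. 73 (2006).

\bibitem{besse} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{bmr} A. V. Bolsinov, V. S. Matveev, S. Rosemann, \emph{Local normal forms for c-projectively equivalent metrics and proof of the Yano--Obata conjecture in arbitrary signature. Proof of the projective Lichnerowicz conjecture for Lorentzian metrics}, arXiv:1510.00275.

\bibitem{cl} W. Chen, H. L\"u, \emph{Kerr--Schild structure and harmonic 2-forms on (A)dS--Kerr--NUT metrics}, Phys. Lett. B 658 (2008).

\bibitem{clp} W. Chen, H. L\"u, C. N. Pope, \emph{General Kerr--NUT--AdS metrics in all dimensions}, Class. Quantum Grav. 23 (2006).

\bibitem{dr} W. Dietz, R. R\"udiger, \emph{Space-times admitting Killing--Yano tensors I, II}, Proc. R. Soc. Lond. A 375 (1981) and 381 (1982).

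\bibitem{fkk1} V. P. Frolov, P. Krtou\v{s}, D. Kubiz\v{n}\'ak, \emph{Black holes, hidden symmetries, and complete integrability}, Living Rev. Relativ. 20 (2017).

\bibitem{fkk2} V. P. Frolov, P. Krtou\v{s}, D. Kubiz\v{n}\'ak, \emph{New metrics admitting the principal Killing--Yano tensor}, Phys. Rev. D 97 (2018).

\bibitem{hhoy} N. Hamamoto, T. Houri, T. Oota, Y. Yasui, \emph{Kerr--NUT--de Sitter curvature in all dimensions}, J. Phys. A 40 (2007).

\bibitem{hoy1} T. Houri, T. Oota, Y. Yasui, \emph{Closed conformal Killing--Yano tensor and Kerr--NUT--de Sitter spacetime uniqueness}, Phys. Lett. B 656 (2007).

\bibitem{hoy2} T. Houri, T. Oota, Y. Yasui, \emph{Closed conformal Killing--Yano tensor and the uniqueness of generalized Kerr--NUT--de Sitter spacetime}, Class. Quantum Grav. 26 (2009).

\bibitem{kfk} P. Krtou\v{s}, V. P. Frolov, D. Kubiz\v{n}\'ak, \emph{Hidden symmetries of higher-dimensional black holes and uniqueness of the Kerr--NUT--(A)dS spacetime}, Phys. Rev. D 78 (2008).

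\bibitem{kkpf} P. Krtou\v{s}, D. Kubiz\v{n}\'ak, D. N. Page, V. P. Frolov, \emph{Killing--Yano tensors, rank-2 Killing tensors, and conserved quantities in higher dimensions}, J. High Energy Phys. 02 (2007).

\bibitem{kf} D. Kubiz\v{n}\'ak, V. P. Frolov, \emph{The hidden symmetry of higher dimensional Kerr--NUT--AdS spacetimes}, Class. Quantum Grav. 24 (2007).

\bibitem{ms} G. Manno, F. Salis, \emph{Projectively equivalent para-K\"ahler and para-K\"ahler-Einstein metrics with non-parallel Benenti tensors and their normal forms in dimension four}, arXiv:2601.02159.

\bibitem{mt} L. Mason, A. Taghavi-Chabert, \emph{Killing--Yano tensors and multi-Hermitian structures}, J. Geom. Phys. 60 (2010).

\bibitem{sem} U. Semmelmann, \emph{Conformal Killing forms on Riemannian manifolds}, Math. Z. 245 (2003).

\bibitem{tac} S. Tachibana, \emph{On conformal Killing tensor in a Riemannian space}, T\^ohoku Math. J. 21 (1969).

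\bibitem{tax} P. Taxiarchis, \emph{Space-times admitting Penrose--Floyd tensors}, Gen. Relativity Gravitation 17 (1985).

\end{thebibliography}

\end{document}
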